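# When does a quantum filter forget its initial state? A complete and checkable criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the finite-dimensional quantum filters that forget a wrong initial state, with no assumption of irreducibility or perfect detection. For an irreducible instrument $(\Phi_y)$, the filter is stable if and only if the Perron eigenvalue of $\sum_y\Phi_y\otimes\Phi_y$ is simple. In general, one applies this test to each minimal invariant subspace and adds one rank condition. The criterion is decidable in polynomial time, and stability is always exponential. This solves a problem stated in Rouchon's 2014 ICM paper. We also settle van Handel's detectability conjecture in its literal form: it holds when all detector efficiencies are below one, and fails at efficiency one. Finally, we characterize unique ergodicity of quantum trajectories.

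## 1. The problem and previous results

A quantum filter computes the conditional state of a system from a measurement record. It is *stable* if a wrongly initialized filter merges with the correct one. Rouchon [19, §3.3] states as an open problem the characterization of this convergence "via checkable conditions" on the measurement operators and detector error probabilities. Van Handel [12, §1] conjectured that, for finite-dimensional continuous-time models, a natural counterpart of classical detectability is necessary and sufficient.

The best previous results I know are the following.

- **General models.** Observability implies stability, with no rate [12]. The fidelity between the two filters is a submartingale [3, 18], which does not imply convergence.
- **Perfect measurement.** Stability is equivalent to the absence of the dark subspaces of Maassen and Kümmerer [2, 14], and is then exponential [6, 7]. This condition can be reduced to records of bounded length [7], but it still quantifies over all subspaces.
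- **Imperfect measurement.** For *irreducible* channels, Amini, Benoist, Bompais and Pellegrini [1] prove that stability is equivalent to contractivity, a condition on limits of arbitrarily long products of the measurement maps. They deduce unique ergodicity.
- **Classical hidden Markov chains.** For irreducible chains, the analogous rank-one condition of Kochman and Reeds [13] is necessary and sufficient, by Chigansky and van Handel [9]. Detectability governs stability when the observation noise is nondegenerate [11, 15].

This paper removes irreducibility, replaces limit conditions by a polynomial-time spectral test, obtains an exponential rate whenever the filter is stable, and decides the conjecture.

**Method.** Parts of the proof resemble the stabilization argument of Mirrahimi and van Handel [16], who explicitly leave wrongly initialized filters aside. Their Lyapunov function can stall on a bad set. They use the support theorem to turn almost sure stalling into an identity along *every* record, and refute that identity with a well-chosen record. Compactness then gives a uniform gain over a fixed time, and repetition gives convergence. Similar steps appear here, first for the unobservable part of the estimation error (§3), and then for two copies of the system sharing one record (§4).

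## 2. Setting and results

Let $V$ be the real space of Hermitian $d\times d$ matrices, with trace norm $\|\cdot\|$. A *state* is a positive semidefinite matrix of trace one. Put $\tau=I/d$. Linear maps on $V$ and on its tensor and exterior powers carry the operator norms induced by the Hilbert–Schmidt inner product. The letters $c,C$ denote positive constants depending only on the model.

An *instrument* is a family $(\Phi_y)_{y\in Y}$ of completely positive maps, together with a finite measure $\nu$ on $Y$, such that
$$\Phi=\int\Phi_y\,d\nu(y)\ \text{ preserves the trace},\qquad \int\|\Phi_y\|^2\,d\nu(y)<\infty .$$
We assume that $Y$ is a closed subset of a Euclidean space, that $\nu$ has full support, and that $y\mapsto\Phi_y$ is continuous. This loses nothing, since replacing the outcome $y$ by the map $\Phi_y$ does not change the filter. Rouchon's model is the case of finite $Y$, counting measure, and $\Phi_y(x)=\sum_\mu\eta_{y\mu}M_\mu xM_\mu^*$.

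For a word $w=y_1\cdots y_n$, possibly empty, and $x\in V$, put
$$\Phi_w=\Phi_{y_n}\cdots\Phi_{y_1},\qquad p_x(w)=\operatorname{tr}\Phi_wx,\qquad dw=d\nu^{\otimes n}(w).$$
For a state $\rho$, let $\mathbb P_\rho$ be the law of the infinite record, under which the first $n$ outcomes $W_n$ have density $p_\rho$. The filter is $\rho_w=\Phi_w\rho/p_\rho(w)$, and we write $\rho_n=\rho_{W_n}$. It is **stable** if
$$\mathbb E_\rho\|\rho_n-\sigma_n\|\to0\qquad\text{whenever }\operatorname{supp}\rho\subseteq\operatorname{supp}\sigma .$$

The *unobservable space* is
$$N=\{x\in V:\ p_x(w)=0\text{ for all words }w\}.$$
It consists of traceless matrices and is invariant under every $\Phi_y$.

A **hidden bit** is a pair of states $(\rho,\sigma)$ such that
$$p_\rho(w)=p_\sigma(w)\quad\text{and}\quad(\Phi_w\rho)(\Phi_w\sigma)=0\qquad\text{for all }w .$$
Thus the record says nothing about which state was prepared, yet the two conditional states stay orthogonal forever.

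A subspace $E\subseteq\mathbb C^d$ is *invariant* if $\Phi$ preserves the set of states supported in $E$. It is *minimal* if it is minimal among nonzero invariant subspaces. The instrument is *irreducible* if $\mathbb C^d$ is minimal. Define
$$T=\int\Phi_y\otimes\Phi_y\,d\nu(y)\qquad\text{on }V\otimes V,$$
and let $T_E$ be the same operator for the instrument restricted to an invariant subspace $E$. "Simple" always means algebraically simple.

**Theorem 1.** *For every instrument the following are equivalent.*

**(a)** *The filter is stable.*

**(b)** *There are $C<\infty$ and $\kappa\in(0,1)$ such that, for all states $\rho,\sigma$ and all $n$,*
$$\int_{Y^n}\sqrt{p_\rho(w)p_\sigma(w)}\;\|\rho_w-\sigma_w\|\,dw\le C\kappa^n ,$$
*where the integrand is zero if either density vanishes.*

**(c)** *There is no hidden bit.*

**(d)** *Both of the following hold:*

- **(d1)** $N\cap\ker(\Phi-\mathrm{id})=\{0\}$;
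- **(d2)** *for every minimal subspace $E$, the spectral radius of $T_E$ is a simple eigenvalue of $T_E$.*

*In that case $\mathbb E_\rho\|\rho_n-\sigma_n\|\le C\sqrt{\alpha}\,\kappa^n$ whenever $\rho\le\alpha\sigma$. Moreover, whenever $\mathbb P_\rho\ll\mathbb P_\sigma$,*
$$\limsup_n\tfrac1n\log\|\rho_n-\sigma_n\|\le\log\kappa\qquad\mathbb P_\rho\text{-a.s.}$$

An irreducible channel has a one-dimensional fixed space, spanned by a positive definite state [10]. So (d1) is automatic in the irreducible case. In general, (d1) implies that there are at most $d$ minimal subspaces (§6).

**Theorem 2.** *Suppose $Y$ is finite, $\nu$ is counting measure, and the $\Phi_y$ are given as matrices over $\mathbb Q(i)$. Then stability is decidable in time polynomial in the bit size of the input.*

For perfect measurements this gives a polynomial-time test for dark subspaces. Theorem 3 (§7) treats continuous time and van Handel's conjecture. Theorem 4 (§8) treats unique ergodicity.

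We use three elementary facts.

- **(F1)** Positivity gives $\|\Phi_wx\|\le p_{|x|}(w)\le d\|x\|\,p_\tau(w)$. Hence $\int_{Y^n}\|\Phi_wx\|\,dw\le\|x\|$ and $\|\Phi_w\|\le Cp_\tau(w)$.
- **(F2)** For $a,b\ge0$, we have $\|a-b\|\le\operatorname{tr}a+\operatorname{tr}b$, with equality if and only if $ab=0$.
- **(F3)** A nonnegative continuous function on $Y^n$ with integral zero vanishes at every word. This plays the role of the support theorem.

## 3. Hidden bits and exponential stability

We prove that (a), (b) and (c) are equivalent.

**(a) ⇒ (c).** If $(\rho,\sigma)$ is a hidden bit, then $\mathbb P_\rho=\mathbb P_\sigma$, and so
$$2=\mathbb E_\rho\|\rho_n-\sigma_n\|\le\mathbb E_\rho\|\rho_n-\tau_n\|+\mathbb E_\sigma\|\sigma_n-\tau_n\| .$$
This contradicts stability.

The implication (c) ⇒ (b) needs two lemmas.

**Lemma 1.** *If there is no hidden bit, then*
$$\varepsilon_n:=\max_{x\in N,\ \|x\|\le1}\int_{Y^n}\|\Phi_wx\|\,dw\longrightarrow0 .$$

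*Proof.* The seminorms $f_n(x)=\int_{Y^n}\|\Phi_wx\|\,dw$ are nonincreasing in $n$ by (F1). So the compact sets
$$S_n=\{x\in N:\ \|x\|=f_n(x)=2\}$$
decrease. Suppose $x$ belongs to all of them. Since $\operatorname{tr}x=0$, its positive and negative parts are states $\rho,\sigma$. Since $x\in N$, we have $p_\rho=p_\sigma$. The nonnegative function $p_\rho(w)+p_\sigma(w)-\|\Phi_wx\|$ has integral zero on every $Y^n$. By (F3) and (F2), $(\rho,\sigma)$ is a hidden bit.

Therefore some $S_m$ is empty, which means $\varepsilon_m<1$. Invariance of $N$ gives $\varepsilon_{n+m}\le\varepsilon_n\varepsilon_m$. ∎

The next lemma adds control of the observable directions, by a martingale argument of the kind used in [6, 12].

**Lemma 2.** *Suppose there is no hidden bit, and let $\Psi_n=\Phi_{W_n}/p_\tau(W_n)$. Then for every $x\in V$,*
$$\mathbb E_\tau\big\|\Psi_nx-\operatorname{tr}(\Psi_nx)\,\tau_n\big\|\to0 .$$

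*Proof.* Take $\|x\|\le1$, and put
$$m_n=\operatorname{tr}\Psi_nx=\frac{p_x(W_n)}{p_\tau(W_n)},\qquad z_n=\Psi_nx-m_n\tau_n .$$
By (F1), $m_n$ is a bounded $\mathbb P_\tau$-martingale and $\|z_n\|\le2d$. In particular,
$$\delta_n:=\sup_k\mathbb E_\tau|m_{n+k}-m_n|\to0 .$$

Given $W_n=w$, the word $v$ formed by the next $k$ outcomes has density $q(v)=p_\tau(wv)/p_\tau(w)$. The definitions give
$$\Phi_vz_n=q(v)\big[z_{n+k}+(m_{n+k}-m_n)\tau_{n+k}\big].\tag{1}$$
If $q(v)=0$, the left side vanishes by (F1), and we read the right side as zero. Taking traces in (1) yields
$$\mathbb E_\tau\int_{Y^k}|p_{z_n}(v)|\,dv\le\delta_n .$$

The seminorms $z\mapsto\int_{Y^k}|p_z(v)|\,dv$ are nondecreasing in $k$, and their kernels have intersection $N$. By finite dimensionality, one of them has kernel exactly $N$. Hence $\mathbb E_\tau\operatorname{dist}(z_n,N)\le C\delta_n$.

A point of $N$ nearest to $z_n$ has norm at most $4d$. Taking norms in (1) and using (F1), we obtain
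$$\mathbb E_\tau\|z_{n+k}\|\le\mathbb E_\tau\int_{Y^k}\|\Phi_vz_n\|\,dv+\delta_n\le4d\,\varepsilon_k+(C+1)\delta_n .$$
Let $n\to\infty$, then $k\to\infty$, and apply Lemma 1. ∎

**(c) ⇒ (b).** We use the exterior-square device of [6], applied to the maps $\Phi_w$ instead of Kraus operators. Put
$$a_n=\int_{Y^n}\|\wedge^2\Phi_w\|^{1/2}\,dw=\mathbb E_\tau\|\wedge^2\Psi_n\|^{1/2}.$$
The maps $\Psi_n$ are uniformly bounded. By Lemma 2, their distance from the maps of rank one tends to zero in probability. Hence $a_n\to0$. Since $a_{n+m}\le a_na_m$, it follows that $a_n\le C\kappa^n$ for some $\kappa\in(0,1)$.

Apply the linear map $a\wedge b\mapsto(\operatorname{tr}b)a-(\operatorname{tr}a)b$ to $\Phi_w\rho\wedge\Phi_w\sigma$. This gives
$$p_\rho(w)p_\sigma(w)\|\rho_w-\sigma_w\|\le C\|\wedge^2\Phi_w\| .$$
Since $\|\rho_w-\sigma_w\|\le2$, we conclude that
$$\sqrt{p_\rho(w)p_\sigma(w)}\;\|\rho_w-\sigma_w\|\le C\|\wedge^2\Phi_w\|^{1/2}.\tag{2}$$
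Integration proves (b).

**(b) ⇒ (a), and the rates.** If $\operatorname{supp}\rho\subseteq\operatorname{supp}\sigma$, then $\rho\le\alpha\sigma$ for some $\alpha$. So $p_\rho\le\sqrt{\alpha\,p_\rho p_\sigma}$, which gives the bound in mean.

Now suppose only that $\mathbb P_\rho\ll\mathbb P_\sigma$, and let $\Lambda_n=p_\rho(W_n)/p_\sigma(W_n)$. This nonnegative $\mathbb P_\sigma$-martingale has a finite limit $\mathbb P_\sigma$-a.s., hence $\mathbb P_\rho$-a.s. By (b), for each $\kappa'>\kappa$ the series
$$\sum_n(\kappa')^{-n}\Lambda_n^{-1/2}\|\rho_n-\sigma_n\|$$
has finite $\mathbb P_\rho$-expectation. The almost sure rate follows. ∎

Lemma 2 and compactness have one more consequence. If there is no hidden bit, then there are words $w_k$, a state $\omega$, and a positive linear functional $\varphi$ with $\varphi(\tau)=1$, such that
$$\frac{\Phi_{w_k}x}{p_\tau(w_k)}\longrightarrow\varphi(x)\,\omega\qquad(x\in V).\tag{3}$$

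## 4. The spectral criterion for irreducible instruments

In this section the instrument is irreducible. For any state $\rho$, the supports of $\sum_{k\le n}\Phi^k\rho$ increase strictly with $n$ until they are invariant. By compactness of the set of states,
$$\sum_{k<d}\Phi^k\rho\ge cI\qquad\text{for all states }\rho.\tag{4}$$

Let $r$ be the spectral radius of $T$. The adjoint of $T$ acts on real bilinear forms on $V$ by
$$(T^*B)(x,x')=\int B(\Phi_yx,\Phi_yx')\,d\nu(y).$$

**Lemma 3.** *We have $r>0$ and $\|T^n\|\le Cr^n$. There is a symmetric form $Q$ with $T^*Q=rQ$ and $Q(x,\cdot)=0$ for $x\in N$ such that, writing $Q(a)=Q(a,a)$,*
$$c(\operatorname{tr}a)^2\le Q(a)\le C(\operatorname{tr}a)^2\qquad(a\ge0).\tag{5}$$

*Proof.* Consider the symmetric positive semidefinite forms $B$ such that $B(a,b)\ge0$ for $a,b\ge0$ and $B(x,\cdot)=0$ for $x\in N$. They form a closed pointed convex cone. This cone contains $\operatorname{tr}\otimes\operatorname{tr}$ and is preserved by $T^*$. By the Perron–Frobenius theorem for cones, it contains some $Q\ne0$ with $T^*Q=\lambda Q$ and $\lambda\ge0$.

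The function $Q(\cdot)^{1/2}$ is a nonzero seminorm, and it is monotone on positive semidefinite matrices. Hence $Q(I)>0$. By (4) and Cauchy–Schwarz, every state $\rho$ satisfies
$$c\,Q(I)^{1/2}\le\sum_{k<d}\int_{Y^k}Q(\Phi_w\rho)^{1/2}\,dw\le Q(\rho)^{1/2}\sum_{k<d}\big(\nu(Y)\lambda\big)^{k/2}.$$
This proves the lower bound in (5). The upper bound is clear. Also $\lambda Q(\tau)=\int Q(\Phi_y\tau)\,d\nu>0$, so $\lambda>0$.

Finally, (F1) and (5) give
$$\|T^n\|\le\int_{Y^n}\|\Phi_w\|^2\,dw\le C\int_{Y^n}Q(\Phi_w\tau)\,dw=C\lambda^nQ(\tau).$$
Thus $\lambda=r$. ∎

**Proposition 4.** *An irreducible instrument has no hidden bit if and only if $r$ is a simple eigenvalue of $T$.*

*Proof.* Since $T/r$ is power bounded, the eigenvalue $r$ has no nontrivial Jordan block. So $r$ is simple exactly when every real solution of $T^*B=rB$ is a multiple of $Q$.

*Suppose $(\rho,\sigma)$ is a hidden bit.* Define
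$$B_n(x,x')=r^{-n}\int_{Y^n}\operatorname{tr}\big[(\Phi_wx)(\Phi_wx')\big]\,dw .$$
We have $B_n=(T^*/r)^nB_0$, so these forms are bounded. Any limit point $B$ of their Cesàro means satisfies $T^*B=rB$. Orthogonality gives $B(\rho,\sigma)=0$. The inequality $\operatorname{tr}a^2\ge(\operatorname{tr}a)^2/d$ and (5) give $B(\rho,\rho)>0$. On the other hand, $\rho-\sigma\in N$, so $Q(\rho,\sigma)=Q(\rho,\rho)>0$. Thus $B$ is not a multiple of $Q$.

*Suppose there is no hidden bit.* Take $w_k,\omega,\varphi$ as in (3), and let $T^*B=rB$. After subtracting a multiple of $Q$, we may assume $B(\omega,\omega)=0$. We claim that $B=0$.

If not, then since the states span $V$,
$$\beta:=\max\{|B(a,b)|:\ a,b\ge0,\ Q(a)=Q(b)=1\}>0 .$$
The maximum is attained, by (5). By homogeneity,
$$|B(a',b')|\le\beta\sqrt{Q(a')Q(b')}\le\tfrac\beta2\big(Q(a')+Q(b')\big)\qquad(a',b'\ge0).$$
For a maximizing pair $(a,b)$, we therefore have
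$$\beta r^n\le\int_{Y^n}|B(\Phi_wa,\Phi_wb)|\,dw\le\frac\beta2\int_{Y^n}\big(Q(\Phi_wa)+Q(\Phi_wb)\big)\,dw=\beta r^n .$$
By (F3), for *every* word $w$,
$$|B(\Phi_wa,\Phi_wb)|=\tfrac\beta2\big(Q(\Phi_wa)+Q(\Phi_wb)\big).$$

Now choose the record $w=uw_k$, where $u$ is any word. Divide by $p_\tau(w_k)^2$ and let $k\to\infty$. Since $B(\omega,\omega)=0$, (3) gives
$$0=\tfrac\beta2\big(\varphi(\Phi_ua)^2+\varphi(\Phi_ub)^2\big)Q(\omega).$$
So $\varphi(\Phi_ua)=0$ for all $u$, and hence $\varphi(\sum_{k<d}\Phi^ka)=0$. This contradicts (4), because $\varphi$ is positive and $\varphi(\tau)=1$. ∎

## 5. Removing irreducibility

By (F3), an invariant subspace is preserved by every $\Phi_y$, and hence by every Kraus operator of every $\Phi_y$. In particular, the restricted instrument is well defined.

**(c) ⇒ (d).** For $x\in N$, Lemma 1 gives $\|\Phi^nx\|\le\varepsilon_n\|x\|\to0$. This proves (d1). The restriction to a minimal subspace is irreducible and has no hidden bit, so Proposition 4 gives (d2).

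For the converse, we recall the standard decomposition of the recurrent subspace (see [8]). Let
$$\Pi=\lim_n\frac1n\sum_{k<n}\Phi^k,\qquad\pi=\Pi\tau,\qquad R=\operatorname{supp}\pi .$$
The subspace $R$ is invariant. It supports every $\Pi x$, because every state is at most $d\tau$.

Let $E\subseteq R$ be invariant, with orthogonal projection $P_E$. Then $\Phi^*(P_E)-P_E$ is positive semidefinite and has zero expectation in $\pi$. So it vanishes on $R$, which shows that $R\ominus E$ is invariant too. Consequently
$$R=E_1\oplus\dots\oplus E_m$$
is an orthogonal sum of minimal subspaces, with projections $P_i$. All Kraus operators are block diagonal on $R$. For $x$ supported in $R$, this gives
$$\operatorname{tr}(P_i\Phi_wx)=p_{P_ixP_i}(w).\tag{6}$$
Integrating and averaging, we get $\operatorname{tr}(P_i\Pi x)=\operatorname{tr}(P_ix)$. If also $x\in N$, then $\Pi x$ is a fixed point lying in $N$. Hence (d1) implies
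$$\operatorname{tr}(P_ix)=0\qquad\text{for all }x\in N\text{ supported in }R.\tag{7}$$

**(d) ⇒ (c).** Suppose that the set $\mathcal B$ of hidden bits is nonempty. It is compact, and it is preserved by the updates $(\rho,\sigma)\mapsto(\rho_w,\sigma_w)$ for $p_\rho(w)>0$.

Put $f(\rho,\sigma)=\operatorname{tr}[(I-P_R)(\rho+\sigma)]\ge0$. For any hidden bit,
$$\min_{\mathcal B}f\le\int_{Y^n}p_\rho(w)f(\rho_w,\sigma_w)\,dw=\operatorname{tr}\big[(I-P_R)\Phi^n(\rho+\sigma)\big].$$
The Cesàro means of the right side tend to zero. So the set $\mathcal B_R$ of hidden bits supported in $R$ is nonempty. It too is compact and preserved by updates.

Choose $i$ and $(\rho,\sigma)\in\mathcal B_R$ to maximize $\theta=\operatorname{tr}(P_i\rho)$. Then $\theta>0$, and
$$\operatorname{tr}(P_i\Phi_w\rho)\le\theta\,p_\rho(w)\qquad\text{for all }w .$$
Both sides integrate to $\theta$, so they are equal by (F3). By (6), $P_i\rho P_i-\theta\rho\in N$. Then (7) gives $\theta-\theta^2=0$, so $\theta=1$. Applying (7) to $\rho-\sigma$ gives $\operatorname{tr}(P_i\sigma)=1$ as well.

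Thus $E_i$ supports a hidden bit. By Proposition 4 this contradicts (d2). Theorem 1 is proved. ∎

## 6. Proof of Theorem 2

Kronecker squares were used to obtain a polynomial-time test for a different semigroup property by Protasov and Voynov [17]. The remaining difficulty here is that the minimal subspaces need not be rational.

Use the standard real basis of $V$, in which the $\Phi_y$ are rational matrices.

**Step 1: test (d1).** The annihilator of $N$ is the smallest space of functionals that contains $\operatorname{tr}$ and is closed under composition with each $\Phi_y$. Adding independent functionals one at a time produces a basis of the form $\operatorname{tr}\circ\,\Phi_w$ with $|w|<d^2$. These have polynomial bit size. Now (d1) is a rational rank computation. If it fails, the filter is unstable. Assume from now on that it holds.

**Step 2: find the minimal subspaces.** Each $E_i$ carries a fixed state $\pi_i$ with support $E_i$, which spans the fixed points supported in $E_i$ [10]. Any fixed point $x$ is supported in $R$. The matrix $x-\sum_iP_ixP_i$ is fixed and lies in $N$ by (6), so it is zero. Hence
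$$\ker(\Phi-\mathrm{id})=\operatorname{span}\{\pi_1,\dots,\pi_m\}.$$
Every minimal subspace supports a fixed state, so the $E_i$ are the only minimal subspaces.

Compute a rational basis $x_1,\dots,x_m$ of the fixed space. Compute also $\pi$ and its pseudoinverse $\pi^+$. This is rational linear algebra, because $\Pi$ is the projection onto $\ker(\Phi-\mathrm{id})$ along the range of $\Phi-\mathrm{id}$. The matrices $\pi^+x_j$ form a basis of the real span of the $P_i$. Write
$$A=\sum_{j=1}^mt^j\,\pi^+x_j=\sum_{i=1}^m\alpha_i(t)P_i .$$
The $\alpha_i$ and their pairwise differences are nonzero polynomials in $t$ of degree at most $m$. So for some $t\in\{1,\dots,m^3+1\}$, the matrix $A$ has $m$ distinct nonzero eigenvalues $\alpha_i$. We find such a $t$ by computing, for each candidate, the minimal polynomial $f$ of $A$, which is rational and squarefree.

Substitute $A$ for $u$ in the polynomial $(f(u)-f(s))/(u-s)$, and call the resulting matrix polynomial $g(s)$. Then $g(\alpha_i)=f'(\alpha_i)P_i$, with $f'(\alpha_i)\ne0$.

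**Step 3: test (d2).** Put $C_s(x)=g(s)\,x\,g(s)$ and
$$\chi(s,\lambda)=\det\big(\lambda-T\,(C_s\otimes C_s)\big).$$
This rational polynomial has polynomial degree and bit size, and can be computed by interpolation. The nonzero roots of $\chi(\alpha_i,\cdot)$, with multiplicity, are the nonzero eigenvalues of $T_{E_i}$ multiplied by $f'(\alpha_i)^4>0$. By Lemma 3, condition (d2) is therefore the following sentence over the reals:
$$\forall s,\lambda:\quad\big[s\ne0,\ \ f(s)=\chi(s,\lambda)=\partial_\lambda\chi(s,\lambda)=0\big]\ \Longrightarrow\ \exists\lambda'>\lambda:\ \chi(s,\lambda')=0 .$$
It has three variables. First-order sentences over the reals with a fixed number of variables are decidable in time polynomial in the number, degrees and bit size of the polynomials, by cylindrical algebraic decomposition [5, Ch. 11]. ∎

## 7. Continuous time and van Handel's conjecture

Fix $H=H^*$, matrices $L_1,\dots,L_q$, and efficiencies $\eta_j\in[0,1]$. Put
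$$K=-iH-\tfrac12\sum_jL_j^*L_j,\qquad\mathcal Lx=Kx+xK^*+\sum_jL_jxL_j^* .$$
Each channel is of one of two types.

- **Homodyne:** $\Gamma_jx=\sqrt{\eta_j}\,(L_jx+xL_j^*)$, and $\xi^j$ is a Wiener process.
- **Counting:** $\Gamma_jx=\eta_jL_jxL_j^*-x$, and $\xi^j$ is a compensated Poisson process of rate one.

An unmonitored channel has $\eta_j=0$. The $\xi^j$ are independent under a reference probability with expectation $\mathbb E$. The linear filtering equation is
$$dZ_t=\mathcal LZ_{t-}\,dt+\sum_j\Gamma_jZ_{t-}\,d\xi^j_t,\qquad Z_0=\mathrm{id}.$$

We use its standard properties [4]. The maps $Z_t$ are completely positive, have locally bounded second moments, and have independent stationary multiplicative increments. Their mean is $e^{t\mathcal L}$. In the initial state $\rho$, the record up to time $t$ has density $\operatorname{tr}Z_t\rho$, and the filter is $\rho_t=Z_t\rho/\operatorname{tr}Z_t\rho$. In particular, $Z_h$ is an instrument in the sense of §2 for every $h>0$. Stability is defined as before, with $t\to\infty$.

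Let $N$ be the set of $x\in V$ such that $\operatorname{tr}Z_tx=0$ a.s. for every $t$. The model is **detectable** if $e^{t\mathcal L}x\to0$ for all $x\in N$. Equivalently, any two states with the same law of the record merge under $e^{t\mathcal L}$. This is the literal counterpart of the classical definition in [11], to which the conjecture in [12] refers. Define
$$G=\mathcal L\otimes\mathrm{id}+\mathrm{id}\otimes\mathcal L+\sum_j\Gamma_j\otimes\Gamma_j .$$

**Theorem 3.**

1. *$N$ is the largest space of traceless Hermitian matrices invariant under $\mathcal L$ and all $\Gamma_j$.*
2. *The filter is stable if and only if $N\cap\ker\mathcal L=\{0\}$ and, for every minimal invariant subspace $E$ of $(e^{t\mathcal L})$, the largest real eigenvalue of the restriction $G_E$ is simple. In that case the exponential bound (b) holds for all real times.*
3. *Stability implies detectability. If all $\eta_j<1$, detectability implies stability.*
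4. *There is a detectable, unstable model with one self-adjoint channel of efficiency one, for either type of detection.*

*Proof of 1.* Since $\operatorname{tr}Z_tx$ is a martingale, $N$ is the unobservable space of $Z_h$ for every $h>0$. So $N$ is a.s. invariant under $Z_h$, hence invariant under $e^{h\mathcal L}$ and under $\mathcal L$. Itô's formula gives
$$\mathbb E[Z_t\otimes Z_t]=e^{tG}.\tag{8}$$
Let $x\in N$, and let the real functional $\ell$ vanish on $N$. Differentiating $\mathbb E[\ell(Z_tx)^2]=0$ at $t=0$ gives $\sum_j\ell(\Gamma_jx)^2=0$. So $N$ is invariant under each $\Gamma_j$. Conversely, a traceless space invariant under $\mathcal L$ and all $\Gamma_j$ is preserved by $Z_t$, so it lies in $N$.

*Proof of 2.* Stability clearly implies stability of the instrument $Z_h$. Conversely, suppose $Z_h$ is stable. The function $a(t)=\mathbb E\|\wedge^2Z_t\|^{1/2}$ is submultiplicative and locally bounded, and $a(nh)\to0$ by §3. So it decays exponentially, and (2) gives (b) for all real times.

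Choose $h$ so that $h|\operatorname{Im}\lambda|<\pi$ for all eigenvalues $\lambda$ of $\mathcal L$ and $G$. Then $\mathcal L$ is a polynomial in $e^{h\mathcal L}$. So $e^{h\mathcal L}$ has the same invariant subspaces as the semigroup, and its fixed space is $\ker\mathcal L$. By (8), $T_E=e^{hG_E}$. The map $\lambda\mapsto e^{h\lambda}$ preserves the multiplicities of the eigenvalues of $G_E$, and sends only real eigenvalues to positive numbers. Now apply Theorem 1 and Lemma 3.

*Proof of 3.* If the filter is stable and $x\in N$, then $\|e^{t\mathcal L}x\|\le\mathbb E\|Z_tx\|\to0$ by Lemma 1 and (F1).

Conversely, suppose that all $\eta_j<1$ and that the filter is unstable. Then $Z_1$ has a hidden bit $(\rho,\sigma)$. The nonincreasing function $\mathbb E\|Z_t(\rho-\sigma)\|$ equals $2$ at integer times, hence at all times. By (F2), $(Z_t\rho)(Z_t\sigma)=0$ a.s. for every $t$.

Let a bar denote entrywise conjugation. On $\mathbb C^d\otimes\mathbb C^d$, put
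$$X_t=\mathbb E\big[Z_t\rho\otimes\overline{Z_t\sigma}\big]\ge0,\qquad\Omega=\sum_ie_i\otimes e_i .$$
For Hermitian $a,b$ we have $\langle\Omega,(a\otimes\bar b)\Omega\rangle=\operatorname{tr}(ab)$. Hence $X_t\Omega=0$ for all $t$.

Write $U_j=L_j\otimes I$, $U_j'=I\otimes\bar L_j$ and $A_0=K\otimes I+I\otimes\bar K$. Itô's formula gives $\dot X_t=\mathcal GX_t$, where
$$\mathcal GX=AX+XA^*+\sum_BBXB^*,\qquad A=A_0+\sum_{j\text{ homodyne}}\eta_jU_jU_j'+\sum_{j\text{ counting}}\tfrac12I .$$
Each channel contributes three operators $B$. Two of them are
$$\sqrt{1-\eta_j}\;U_j\qquad\text{and}\qquad\sqrt{1-\eta_j}\;U_j' .$$
The third is $\sqrt{\eta_j}\,(U_j+U_j')$ for a homodyne channel, and $\eta_jU_jU_j'$ for a counting channel.

For large $s$, let $X=\int_0^\infty e^{-st}X_t\,dt$. Let $S$ be its range and $P$ the projection onto $S^\perp$. Then $S\perp\Omega$, and $S$ supports $X_0$. Since $\mathcal GX=sX-X_0$, we have $P\,\mathcal GX=0$. Multiplying on the right by $P$ gives $\sum_BPBXB^*P=0$, so $PBX=0$ for each $B$. It follows that $PAX=0$ as well. Thus $S$ is invariant under $A$ and every $B$.

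Because all $\eta_j<1$, the space $S$ is invariant under $U_j$ and $U_j'$ separately, and therefore under $A_0$. So the generator
$$X\mapsto A_0X+XA_0^*+\sum_j\big(U_jXU_j^*+U_j'XU_j'^*\big)$$
preserves the matrices supported in $S$. Its semigroup sends $X_0$ to $e^{t\mathcal L}\rho\otimes\overline{e^{t\mathcal L}\sigma}$. Since $S\perp\Omega$, the states $e^{t\mathcal L}\rho$ and $e^{t\mathcal L}\sigma$ are orthogonal for all $t$. But $\rho-\sigma\in N$, so the model is not detectable.

*Proof of 4.* The example is based on Kramers degeneracy. Let $s_x,s_y,s_z$ be the Pauli matrices. On $\mathbb C^2\oplus\mathbb C^2$, take
$$L=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad H=\begin{pmatrix}s_x&-iI\\ iI&s_z\end{pmatrix}.$$
A matrix commuting with $L$ is block diagonal. If it also commutes with $H$, its two blocks are equal and commute with $s_x$ and $s_z$. So only scalars commute with both $L$ and $H$.

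Suppose $\mathcal Lx=\lambda x$ for a complex matrix $x\ne0$, with $\operatorname{Re}\lambda\ge0$. We have
$$\operatorname{Re}\operatorname{tr}(x^*\mathcal Lx)=-\tfrac12\operatorname{tr}\big([L,x]^*[L,x]\big).$$
Hence $[L,x]=0$ and $[H,x]=\mu x$ for some real $\mu$. Then $x^*x$ commutes with $L$ and $H$, so it is a nonzero scalar and $x$ is invertible. Taking traces in $x^{-1}Hx=H+\mu I$ gives $\mu=0$. So $x$ is scalar. It follows that $e^{t\mathcal L}\to0$ on traceless matrices, and the model is detectable for every efficiency.

At efficiency one, $Z_tx=F_txF_t^*$. In the homodyne case, $dF_t=KF_t\,dt+LF_t\,d\xi_t$ with $F_0=I$. In the counting case, $F_t$ is a product of factors $e^{s(K+I/2)}$ and $L$.

The antiunitary map $J(u,v)=(is_y\bar u,\ is_y\bar v)$ satisfies $J^2=-I$ and commutes with $L$ and $iH$. Hence it commutes with $F_t$. For every vector $\psi$, the vectors $\psi$ and $J\psi$ are orthogonal and have the same length. The same is therefore true of $F_t\psi$ and $F_tJ\psi$. So for a unit vector $\psi$, the pure states defined by $\psi$ and $J\psi$ form a hidden bit. ∎

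By part 3, this example is stable at every efficiency below one.

## 8. Unique ergodicity

Return to discrete time. Under $\mathbb P_\rho$, the sequence $(\rho_n)$ is a Markov chain on the set of states. Its kernel $\mathsf Pf(\rho)=\int p_\rho(y)f(\rho_y)\,d\nu(y)$ is Feller, by dominated convergence. Let $\mathcal W$ be the Wasserstein-1 distance for the trace norm.

**Theorem 4.** *The chain has a unique invariant probability measure if and only if $\Phi$ has a unique fixed state and the conditions of Theorem 1 hold. If in addition $\Phi^n\rho$ converges for every state $\rho$, then the law of $\rho_n$ converges exponentially fast in $\mathcal W$, uniformly in the initial state.*

*Proof. Necessity.* Start the chain at a fixed state. Any limit point of the Cesàro means of its laws is invariant and has that state as barycenter. So uniqueness of the invariant measure forces uniqueness of the fixed state.

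Suppose hidden bits exist. The updates $(\rho,\sigma)\mapsto(\rho_y,\sigma_y)$ define a Feller chain on the compact set $\mathcal B$, and this chain has an invariant law. Under that law, the distributions of $\rho$, $\sigma$ and $(\rho+\sigma)/2$ are all invariant for $\mathsf P$. Orthogonality gives
$$\operatorname{tr}\Big[\Big(\frac{\rho+\sigma}2\Big)^2\Big]=\frac{\operatorname{tr}\rho^2+\operatorname{tr}\sigma^2}4 .$$
If the three distributions were equal, their positive mean purity would equal half of itself. So the invariant measure is not unique.

*Sufficiency.* We follow the argument of [6]. Let $f$ be 1-Lipschitz with $f(\tau)=0$, so that $|f|\le2$. Let $\mu$ be an initial law with barycenter $\bar\mu$. Theorem 1 with $\sigma=\tau$ gives
$$\Big|\mu\mathsf P^nf-\int_{Y^n}p_{\bar\mu}(w)f(\tau_w)\,dw\Big|\le C\kappa^n .$$
Consequently, for any two initial laws,
$$\mathcal W(\mu\mathsf P^n,\mu'\mathsf P^n)\le2C\kappa^n+2\|\bar\mu-\bar\mu'\| .\tag{9}$$
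Invariant measures exist by compactness, and all have the unique fixed state as barycenter. So (9) gives uniqueness.

For the rate, take $\mu'$ invariant and $\mu=\delta_\rho\mathsf P^k$ with $k\in\{n,n+1\}$. Then $\bar\mu=\Phi^k\rho$. Convergent powers of a matrix converge exponentially fast, so both terms in (9) decay exponentially. ∎

The results also give a finite test for Blackwell's classical problem, whose solution in [9] is a condition on the closure of a matrix semigroup.

**Corollary 5.** *Let $M(y)$ be finitely many nonnegative matrices whose sum is an irreducible stochastic matrix. The filter of the associated hidden Markov chain is uniquely ergodic if and only if the Perron root of $\sum_yM(y)\otimes M(y)$ is simple.*

*Proof.* Take $\Phi_y(x)=\sum_{i,j}M_{ij}(y)\,x_{ii}\,e_je_j^*$. This instrument is irreducible. After one step its filter is diagonal and follows the classical recursion. The nonzero eigenvalues of $T$, with multiplicity, are those of $\sum_yM(y)\otimes M(y)$. Apply Theorems 1 and 4. ∎

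## References

1. N. H. Amini, T. Benoist, M. Bompais, C. Pellegrini, *Asymptotic stability and ergodic properties of quantum trajectories under imperfect measurement*, arXiv:2512.05770.
2. N. H. Amini, M. Bompais, C. Pellegrini, *On asymptotic stability of quantum trajectories and their Cesaro mean*, J. Phys. A 54 (2021).
3. H. Amini, M. Mirrahimi, P. Rouchon, *On stability of continuous-time quantum filters*, arXiv:1103.2706.
4. A. Barchielli, A. S. Holevo, *Constructing quantum measurement processes via classical stochastic calculus*, Stochastic Process. Appl. 58 (1995).
5. S. Basu, R. Pollack, M.-F. Roy, *Algorithms in Real Algebraic Geometry*, 2nd ed., Springer, 2006.
6. T. Benoist, M. Fraas, Y. Pautrat, C. Pellegrini, *Invariant measure for quantum trajectories*, Probab. Theory Related Fields 174 (2019); arXiv:1703.10773.
7. M. Bompais, N. H. Amini, J. P. Garrahan, M. Guţă, *The rate of purification of quantum trajectories*, arXiv:2601.14023.
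8. R. Carbone, Y. Pautrat, *Irreducible decompositions and stationary states of quantum channels*, Rep. Math. Phys. 77 (2016).
9. P. Chigansky, R. van Handel, *A complete solution to Blackwell's unique ergodicity problem for hidden Markov chains*, Ann. Appl. Probab. 20 (2010).
10. D. E. Evans, R. Høegh-Krohn, *Spectral properties of positive maps on C\*-algebras*, J. London Math. Soc. 17 (1978).
11. R. van Handel, *Observability and nonlinear filtering*, Probab. Theory Related Fields 145 (2009).
12. R. van Handel, *The stability of quantum Markov filters*, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 12 (2009); arXiv:0709.2216.
13. F. Kochman, J. Reeds, *A simple proof of Kaijser's unique ergodicity result for hidden Markov α-chains*, Ann. Appl. Probab. 16 (2006).
14. H. Maassen, B. Kümmerer, *Purification of quantum trajectories*, in *Dynamics & Stochastics*, IMS, 2006.
15. P. G. Mehta, *Duality theory for filter stability in hidden Markov models*, arXiv:2610.15085.
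16. M. Mirrahimi, R. van Handel, *Stabilizing feedback controls for quantum systems*, SIAM J. Control Optim. 46 (2007).
17. V. Yu. Protasov, A. S. Voynov, *Matrix semigroups with constant spectral radius*, arXiv:1407.6568.
18. P. Rouchon, *Fidelity is a sub-martingale for discrete-time quantum filters*, IEEE Trans. Automat. Control 56 (2011).
19. P. Rouchon, *Models and feedback stabilization of open quantum systems*, ICM Seoul 2014; extended version, arXiv:1407.7810.
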